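\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Pol}{\mathcal P}
\newcommand{\Av}{\operatorname*{\mathbb E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{question}{Question}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Polynomial curves modulo $N$]{Restricted projections and polynomial curves modulo $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a set of polynomials of degree at most $m$ over $\mathbb Z/N\mathbb Z$. If $E$ is covered by congruence classes to moduli $d_1,d_2,\dots$ dividing $N$, then at any point the members of $E$ take at most
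$$
N\sum_i \frac1{d_i}
$$
values. We show that, for every $N$, the best such bound is attained at almost all points, up to a factor $N^\varepsilon$. This follows from the analogue over $\mathbb Z/N\mathbb Z$ of the Kakeya-type estimates of Wolff and Zahl for plane curves, which we prove for all moduli with the optimal exponent $m+1$.
\end{abstract}
\maketitle

\section{Introduction}

Estimates of the form
\begin{equation}\label{real}
\Big\|\sum_{F\in E}1_{F^\delta}\Big\|_{\frac{m+1}m}\ll_{m,\varepsilon}\delta^{-\varepsilon}\big(\delta|E|\big)^{\frac m{m+1}},
\end{equation}
where $E$ is a family of plane curves and $F^\delta$ is the $\delta$-neighbourhood of $F$, were obtained for circles, with $m=2$, by Wolff \cite{wolff}. Zahl \cite{zahl} proved \eqref{real} for a wide class of curves. It includes the graphs over $[0,1]$ of real polynomials of degree at most $m$ with bounded coefficients, provided that no ball of radius $r\ge\delta$ in the space of coefficients contains more than $r/\delta$ members of $E$. Closely related is the restricted projection problem of F\"assler and Orponen \cite{fo}. For the moment curve, it asks whether a set of polynomials of dimension $\alpha$ takes a set of values of dimension $\min\{\alpha,1\}$ at almost every point. This is now known to be so \cite{kov,pyz,ggw,zahl}.

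Hickman and Wright \cite{hw} proposed the study of Kakeya problems over the rings $R_N:=\mathbb Z/N\mathbb Z$, with bounds that lose only a factor $N^\varepsilon$ for every $N$. Their conjectures on lines were proved through the work of Dhar and Dvir \cite{dd}, Arsovski \cite{arsovski} and Dhar \cite{dhar,dharmax}. Here we settle the corresponding problem for graphs of polynomials.

Fix $m\ge1$, and let $\Pol_N$ be the set of formal polynomials over $R_N$ of degree at most $m$. For $d|N$, a {\it class mod $d$} is a coset of $d\Pol_N$. We call a measure $\nu$ on $\Pol_N$ {\it admissible} if
\begin{equation}\label{adm}
\nu(\Omega)\le \frac1d\qquad\text{for every $d|N$ and every class $\Omega$ mod $d$.}
\end{equation}
For a function $f$ on $R_N^2$, we write
$$
Af(F):=\frac1N\sum_{x\in R_N}f(x,F(x))
$$
for its average over the graph of $F$.

Three cases have been understood. For prime $N$, two graphs share at most $m$ points, and Cauchy's inequality gives all that is needed. For the powers of one fixed prime, Johnsrude and Lin \cite{jl} proved a restricted projection theorem by $p$-adic decoupling, with constants that depend on the prime. Finally, families with distinct leading coefficients have been treated over finite fields \cite{eot,trainor} and, by Lou \cite{lou}, over $\mathbb Q_p$. Lou uses a construction of Nadjimzadah that lifts such curves to lines. He also shows that a general family takes nearly as many values at a typical point as at its best point, but this does not say how many values that is.

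The remaining difficulty is already present for $m=2$ and $N=p^2$, with $p$ large. Take $p^2$ quadratics that are distinct mod $p$. Two of them may be tangent, and so agree at $p$ points. Counting pairs therefore guarantees only about $p$ different values at a typical point, whereas one expects about $p^2$. We prove the expected bound in general.

\begin{theorem}\label{main}
Let $m\ge1$ and $\varepsilon>0$. For every positive integer $N$, every admissible measure $\nu$ on $\Pol_N$ and every $f:R_N^2\to\mathbb C$,
\begin{equation}\label{maineq}
\sum_{F\in\Pol_N}\nu(F)\,|Af(F)|^{m+1}\ll_{m,\varepsilon}N^{\varepsilon}\cdot\frac1{N^2}\sum_{x,y\in R_N}|f(x,y)|^{m+1}.
\end{equation}
\end{theorem}

If $E\subseteq\Pol_N$ has at most $N/d$ members in each class mod $d$, then $\nu=1_E/N$ is admissible, and by duality \eqref{maineq} gives the exact analogue of \eqref{real}, with $\delta=1/N$.

The consequences of the theorem need no hypothesis on $E$. Define the {\it content} of a nonempty set $E\subseteq\Pol_N$ by
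$$
\mathcal C(E):=\min\sum_i\frac1{d_i},
$$
the minimum being over all coverings of $E$ by classes $\Omega_i$ mod $d_i$. Put $E(x):=\{F(x):F\in E\}$. A class mod $d$ takes $N/d$ values at each point, and so
\begin{equation}\label{trivial}
|E(x)|\le N\,\mathcal C(E)\qquad\text{for all $x\in R_N$.}
\end{equation}
The next two results show that these congruence obstructions are essentially the only ones.

\begin{corollary}\label{union}
If $S\subseteq R_N^2$ contains at least $\lambda N$ points of the graph of each $F\in E$, then
$$
|S|\gg_{m,\varepsilon}\lambda^{m+1}N^{2-\varepsilon}\,\mathcal C(E).
$$
\end{corollary}

\begin{corollary}\label{proj}
For any nonempty $E\subseteq\Pol_N$ and $0<\eta\le1$,
$$
\#\{x\in R_N:\ |E(x)|\le\eta N\,\mathcal C(E)\}\ll_{m,\varepsilon}\eta^{\frac1m}N^{1+\varepsilon}.
$$
\end{corollary}

For product sets this becomes a statement about sums of dilates.

\begin{corollary}\label{dilates}
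Let $H\ge1$, $\alpha>0$ and $\beta=\min\{1,(m+1)\alpha\}$. Suppose that a nonempty set $\mathcal A\subseteq R_N$ has at most $Hd^{-\alpha}|\mathcal A|$ elements in each residue class mod $d$, for all $d|N$. Then for $0<\eta\le1$,
$$
|\mathcal A+x\mathcal A+\dots+x^m\mathcal A|>\eta H^{-m-1}N^{\beta}
$$
for all but $O_{m,\varepsilon}(\eta^{1/m}N^{1+\varepsilon})$ values of $x\in R_N$.
\end{corollary}

The exponents $m+1$ and $1/m$ cannot be improved, and some unbounded factor is needed in place of $N^\varepsilon$.

\begin{example}
i) Let $N=n^m$, $E=\{aX^m:a\in R_N\}$ and $\nu=1_E/N$, so that $\mathcal C(E)=1$. Let $f$ be the indicator function of $\{(x,0):n|x\}$. Then $Af=1/n$ on $E$, while $f$ has mean $n^{-m-1}$. Thus \eqref{maineq} fails with any exponent below $m+1$. Also $E(x)=\{0\}$ for $N^{1-1/m}$ values of $x$, which matches Corollary \ref{proj} with $\eta=1/N$.

ii) Let $N$ be odd and squarefree, and $E=\{2aX-a^2:a\in R_N\}$. Again $\mathcal C(E)=1$, but $x^2-y$ is a square at every point of every graph. The union of the graphs therefore has density $\prod_{p|N}\frac{p+1}{2p}$.
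\end{example}

\section{Notation and background}

We write $e_q(z)=e^{2\pi iz/q}$, $\tau(N)$ for the number of divisors of $N$, and $|\nu|$ for the total mass of $\nu$. The symbol $\Av$ denotes an average over a finite set. Implied constants depend at most on $m$ and $\varepsilon$.

Let $B(N)$ be the least constant such that
$$
\sum_F\nu(F)\,Af(F)^{m+1}\le B(N)\Av f^{m+1}
$$
for all admissible $\nu$ and all $f\ge0$. Theorem \ref{main} asserts that $B(N)\ll N^\varepsilon$.

The conditions \eqref{adm} are linear, so the duality theorem of linear programming gives the following.

\begin{lemma}\label{dual}
Let $\phi:\Pol_N\to[0,\infty)$. The maximum of $\sum_F\nu(F)\phi(F)$ over admissible $\nu$ equals the minimum of
$$
\sum_{d|N}\frac1d\sum_{G\in\Pol_d}g_d(G)
$$
over all functions $g_d:\Pol_d\to[0,\infty)$ such that $\phi(F)\le\sum_{d|N}g_d(F\bmod d)$ for every $F$.
\end{lemma}

We quote two further results. The first is Hua's estimate \cite{hua}, with the constant supplied by Cochrane and Granville \cite[Corollary 1.1]{cg}. If $P\in\mathbb Z[X]$ has degree at most $m$ and some nonconstant term of $P$ has coefficient prime to $p$, then for all $n\ge1$,
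\begin{equation}\label{hua}
\Big|\Av_{x\bmod p^n}e_{p^n}(P(x))\Big|\le5\,p^{-\frac nm}.
\end{equation}

The second is Dhar's Kakeya bound. Let $q=p^k$. A {\it direction} in $R_q^n$ is a vector with at least one unit coordinate, taken up to multiplication by units. There are at most $2q^{n-1}$ directions.

\begin{theorem}\label{dharthm} \cite[Theorem 1.8]{dhar}
Suppose that, for a proportion at least $\theta$ of the directions, some line in that direction contains at least $h$ points of $S\subseteq R_q^n$. Then
$$
|S|\ge\frac{\theta\,h^n}{\big(2(k+\lceil\log_pn\rceil)\big)^n}.
$$
\end{theorem}

\section{Main results on prime power moduli}

Let $q=p^k$. Define $K(q)$ to be the least $K\ge1$ with the following property. For every admissible $\nu$ on $\Pol_q$ there is a set $\mathcal X\subseteq\Pol_q\times R_q$ of {\it exceptional pairs} such that
\begin{gather}
\sum_{(F,x)\in\mathcal X}\nu(F)\le\tfrac14\,q\,|\nu|,\label{Ka}\\
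\nu\{F:\ (F,x)\notin\mathcal X,\ F(x)=y\}\le\frac Kq\qquad\text{for all $x,y\in R_q$.}\label{Kb}
\end{gather}
We give two bounds for $K(q)$, one suited to small $k$ and the other to large $k$. Both hold for every prime.

\begin{proposition}\label{smallk}
There is a constant $C=C(m)$ such that $K(p^k)\le(Ck^2)^{mk}$.
\end{proposition}

\begin{proposition}\label{largek}
For any $\varepsilon>0$ there is a constant $C=C(m,\varepsilon)$ such that $K(p^k)\le p^{C+\varepsilon k}$.
\end{proposition}

Although a quarter of the pairs may be exceptional, such bounds are enough to give the optimal exponent.

\begin{proposition}\label{upgrade}
For any prime power $q$ we have $B(q)\ll(\log2q)^{2m+2}K(q)$.
\end{proposition}

\begin{remark}
Proposition \ref{smallk} is the main new step. It applies the polynomial method to one $p$-adic digit at a time, and loses no power of $p$. For a fixed prime, Proposition \ref{largek} is a form of the theorem of Johnsrude and Lin; we give a short proof that is uniform in $p$. Proposition \ref{upgrade} follows Lou's comparison argument \cite{lou}.
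\end{remark}

\begin{question}
Is there an analogue of Corollary \ref{proj} for the pairs $(F(x),F'(x))$, with $1/d^2$ in place of $1/d$ and $N^2$ in place of $N$ in \eqref{trivial}? The real case is in \cite{ggw}. A proof would have to distinguish $R_{p^2}$ from $\mathbb F_p[t]/(t^2)$, where the $p^4$ cubics with coefficients in $\mathbb F_p$ give at most $p^3$ pairs at each point.
\end{question}

\section{Tangencies over prime fields}

The idea of finding a differential equation satisfied by a whole family of curves was used by Ellenberg, Solymosi and Zahl \cite{esz} to count tangencies. The next lemma is a variant of the expansion theorem of Kalev and Ta-Shma \cite{kt}, and we use separants as they and Kopparty \cite{kopparty} do.

\begin{lemma}\label{field}
There is a constant $c=c(m)\in(0,1]$ with the following property. Let $p$ be a prime, $1\le s\le m$ and $0<\delta\le1$, and let $\mathcal Q\subseteq\Pol_p$ satisfy $|\mathcal Q|\le\max\{1,(c\delta p)^s\}$. Then there are sets $Z_Q\subseteq\mathbb F_p$, for $Q\in\mathcal Q$, with $|Z_Q|\le\delta p$, such that for $Q,\tilde Q\in\mathcal Q$ and $a\notin Z_Q\cup Z_{\tilde Q}$,
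$$
Q\equiv\tilde Q\pmod{(X-a)^s}\quad\Longrightarrow\quad Q=\tilde Q.
$$
\end{lemma}

\begin{proof}
Put $C=2m(m+1)!+1$ and $c=1/(4mC)$. We may assume that $n:=|\mathcal Q|\ge2$. Then $c\delta p>1$, and so $p>m$. Let $D=\lceil Cn^{1/s}\rceil$, so that $mD\le\delta p/2$ and
$$
\binom{D+s+1}{s+1}\ge\frac{D^{s+1}}{(s+1)!}>2mnD\ge n(mD+1).
$$
For $\Phi\in\mathbb F_p[X,Y_0,\dots,Y_{s-1}]$ of total degree at most $D$, set
$$
\Phi[Q]:=\Phi\big(X,Q(X),Q'(X),\dots,Q^{(s-1)}(X)\big),
$$
a polynomial of degree at most $mD$. By linear algebra there is a nonzero $\Phi_0$ of degree at most $D$ with $\Phi_0[Q]=0$ for all $Q\in\mathcal Q$.

If $\Phi_i$ involves some $Y_r$, let $r_i$ be the largest such $r$ and put $\Phi_{i+1}=\partial\Phi_i/\partial Y_{r_i}$. This is nonzero since $D<p$. The process ends with a nonzero polynomial in $X$ alone. Hence for each $Q\in\mathcal Q$ there is a least $i=i(Q)\ge0$ with $\Phi_{i+1}[Q]\ne0$. Let $Z_Q$ be the set of zeros of $\Phi_{i+1}[Q]$. It has at most $mD\le\delta p$ elements.

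Suppose that $Q\equiv\tilde Q$ mod $(X-a)^s$, with $a\notin Z_Q\cup Z_{\tilde Q}$. Then $\Phi_j[Q]$ and $\Phi_j[\tilde Q]$ take the same value at $a$ for every $j$. If $i(Q)<i(\tilde Q)$, then $\Phi_{i(Q)+1}[\tilde Q]=0$, contradicting $a\notin Z_Q$. By symmetry $i(Q)=i(\tilde Q)=i$, say. Put $r=r_i$.

If $Q\ne\tilde Q$, then $\tilde Q-Q\equiv\gamma(X-a)^w$ mod $(X-a)^{w+1}$ for some $\gamma\ne0$ and $r<s\le w\le m$. Taylor's formula gives
$$
\Phi_i[\tilde Q]-\Phi_i[Q]\equiv\Phi_{i+1}[Q](a)\,\frac{\gamma\,w!}{(w-r)!}\,(X-a)^{w-r}\pmod{(X-a)^{w-r+1}}.
$$
The left side is zero. The right side is not, since $p>m$ and $a\notin Z_Q$. This contradiction proves the lemma.
\end{proof}

\section{Proof of Proposition \ref{smallk}}

For $0\le a<p$, let $\rho_aF:=F(a+pX)$. We show that admissibility survives this substitution once a few values of $a$ are discarded for each $F$.

\begin{lemma}\label{step}
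Let $\nu$ be admissible on $\Pol_{p^k}$ and let $0<\delta\le1$. There are sets $Z_F\subseteq\{0,\dots,p-1\}$, for $F\in\Pol_{p^k}$, with $|Z_F|\le\delta p$, such that
\begin{equation}\label{stepeq}
\nu\{F:\ a\notin Z_F,\ \rho_aF\equiv G\bmod p^l\}\le L\,p^{-l}
\end{equation}
for all $0\le a<p$, $0\le l\le k$ and $G\in\Pol_{p^l}$, where $L:=1+2m\big(\frac{km}{c\delta}\big)^m$.
\end{lemma}

\begin{proof}
Put $\delta'=\delta/(km)$ and, for $1\le s\le m$,
$$
n_s:=\max\{1,\lfloor(c\delta'p)^s\rfloor\}\ge\tfrac12(c\delta'p)^s.
$$
Let $0\le i<k$ and let $\Omega$ be a class mod $p^i$, with a fixed representative $F_\Omega$. Its subclasses mod $p^{i+1}$ are represented by $F_\Omega+p^iQ$, and we label them by $Q\in\Pol_p$. List them in order of decreasing mass. For each $1\le s\le m$, cut the list into consecutive blocks of length $n_s$, the last of which may be shorter. Apply Lemma \ref{field}, with parameters $s$ and $\delta'$, to each block.

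In this way each $F$ receives one set of at most $\delta'p$ residues for each pair $(i,s)$, namely the set attached to its class mod $p^{i+1}$. Let $Z_F$ be the union of these $km$ sets.

Fix $a$, $l$ and $G$, and let $\mathcal F$ be the set in \eqref{stepeq}. For $0\le i\le l$, let $\mu_i$ be the maximum of $\nu(\mathcal F\cap\Omega)$ over classes $\Omega$ mod $p^i$. Then $\mu_l\le p^{-l}$, and we must bound $\mu_0$.

Let $i<l$, $s=l-i$, and let $\Omega$ be a class mod $p^i$. Suppose that $F,\tilde F\in\mathcal F\cap\Omega$ lie in the subclasses labelled $Q,\tilde Q$. Write $F-\tilde F=p^i\sum_rc_r(X-a)^r$. Then
$$
\sum_rp^{i+r}c_rX^r=\rho_aF-\rho_a\tilde F\equiv0\pmod{p^l},
$$
so $p|c_r$ for $r<s$. That is, $Q\equiv\tilde Q$ mod $(X-a)^s$.

If $s>m$, then $Q=\tilde Q$, and so $\mu_i\le\mu_{i+1}$. If $s\le m$, then by Lemma \ref{field} the set $\mathcal F$ meets at most one subclass from each of the blocks formed for this value of $s$. The first block contributes at most $\mu_{i+1}$. A subclass in any later block has mass at most $1/n_s$ times the total mass of the preceding block. The later blocks together therefore contribute at most
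$$
\frac{\nu(\Omega)}{n_s}\le2p^{-i}(c\delta'p)^{-s}\le2(c\delta')^{-m}p^{-l}.
$$
Thus $\mu_i\le\mu_{i+1}+2(c\delta')^{-m}p^{-l}$. This second case arises for at most $m$ values of $i$, and \eqref{stepeq} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{smallk}]
Take $\delta=1/(4k)$, so that $L\ll k^{2m}$. We attach an admissible measure $\nu_{\mathbf a}$ to each string $\mathbf a$ of at most $k$ digits, starting with $\nu$ for the empty string. Given $\nu_{\mathbf a}$, let $Z^{\mathbf a}_F$ be the sets provided by Lemma \ref{step}. For each digit $a$, restrict $\nu_{\mathbf a}$ to $\{F:a\notin Z^{\mathbf a}_F\}$, take its image under $\rho_a$, and divide by $L$. The result $\nu_{\mathbf aa}$ is admissible by \eqref{stepeq}.

For $x=a_0+a_1p+\dots+a_{k-1}p^{k-1}$, put
$$
F_j:=\rho_{a_{j-1}}\cdots\rho_{a_0}F=F(a_0+\dots+a_{j-1}p^{j-1}+p^jX).
$$
Call $(F,x)$ exceptional if $a_j\in Z^{(a_0,\dots,a_{j-1})}_{F_j}$ for some $j<k$. For each $F$ this happens for at most a proportion $k\delta=\frac14$ of the $x$, giving \eqref{Ka}.

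Now $F_k$ is the constant polynomial $F(x)$. The left side of \eqref{Kb} is thus $L^k$ times the mass that $\nu_{(a_0,\dots,a_{k-1})}$ gives to the constant polynomial $y$. This is at most $L^k/q$, and so $K(q)\le L^k$.
\end{proof}

\section{Mean values of exponential sums}

Put $v:=2m(m+1)$ and $C_0:=1+5^{m(m+1)}$. The first lemma comes from \eqref{hua} by the usual Stein--Tomas argument.

\begin{lemma}\label{ext}
For any prime $p$, $h\ge1$ and $w:R_{p^h}\to\mathbb C$,
$$
\sum_{\substack{P\in\Pol_{p^h}\\P(0)=0}}\Big|\Av_xw(x)e_{p^h}(P(x))\Big|^v\le C_0\big(\Av|w|^2\big)^{\frac v2}.
$$
\end{lemma}

\begin{proof}
Let $T$ be the operator sending $w$ to the function of $P$ inside the absolute value. Then $TT^*$ is convolution with $\kappa(P):=\Av_xe_{p^h}(P(x))$. By Young's inequality, the norm of $T:L^2\to\ell^v$ satisfies $\|T\|^2\le\|\kappa\|_{\ell^{v/2}}$. There are at most $p^{nm}$ polynomials $P$ for which $P/p^h$ has exact denominator $p^n$. Hence by \eqref{hua},
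$$
\|T\|^v\le\sum_P|\kappa(P)|^{m(m+1)}\le1+\sum_{n\ge1}p^{nm}\big(5p^{-\frac nm}\big)^{m(m+1)}\le C_0.\qedhere
$$
\end{proof}

The iteration in the next lemma is modelled on the $p$-adic method of Linnik and Karatsuba for Vinogradov's mean value; compare \cite{chlmry}. Its hypothesis \eqref{char} is a frequency localization of the kind introduced by Pramanik and Seeger \cite{ps} and used in \cite{ggw,jl}.

\begin{lemma}\label{iter}
Let $t\ge1$, $h=mt\le l$, $u\ge v+1$ and $p\nmid\xi$. Suppose that $g:R_{p^l}^2\to\mathbb C$ satisfies
\begin{equation}\label{char}
g(x,y+p^{l-h}z)=e_{p^h}(\xi z)\,g(x,y)\qquad\text{for all $x,y,z$.}
\end{equation}
Then, with $\Lambda:=C_0\,p^{hm^2v/u}$,
$$
\sum_{F\in\Pol_{p^l}}|Ag(F)|^u\le\Lambda^{\lceil l/t\rceil}\,p^l\Av|g|^u.
$$
\end{lemma}

\begin{proof}
Let $\Pol^{(j)}$ be the group of $G\in\Pol_{p^l}$ in which the coefficient of $X^r$ is a multiple of $p^{jr}$ for every $r$. For $0\le a<p^j$, define
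$$
T_{j,a}(G):=\Av_{y\bmod p^l}g(a+p^jy,G(y)),\qquad
M_j:=\Av_{0\le a<p^j}\ \sum_{G\in\Pol^{(j)}}|T_{j,a}(G)|^u.
$$
The sum to be bounded is $M_0$. For $j\ge l$ the group $\Pol^{(j)}$ consists of the constants, and $M_j=p^l\Av|g|^u$. Since $\Lambda\ge1$, the lemma will follow by downward induction on $j$ once we show that
\begin{equation}\label{rec}
M_j\le\Lambda\,M_{j+t}^{1-\frac vu}\,M_{j+h}^{\frac vu}.
\end{equation}

For $0\le b<p^i$, the map $\rho_{i,b}G:=G(b+p^iX)$ is a homomorphism from $\Pol^{(j)}$ to $\Pol^{(j+i)}$, and
\begin{equation}\label{avg}
T_{j,a}(G)=\Av_{0\le b<p^i}T_{j+i,\,a+p^jb}(\rho_{i,b}G).
\end{equation}
An element of its kernel has the form $\sum_rc_r(X-b)^r$ with $p^{ir}c_r\equiv0$ mod $p^l$. In particular, the kernel has at most $p^{im^2}$ elements.

Fix $j$ and $a$. Write $T=T_{j,a}$, $T_b=T_{j+t,\,a+p^jb}$ for $0\le b<p^t$, and $U_x=T_{j+h,\,a+p^jx}$ for $0\le x<p^h$. Set
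$$
W(G):=\Big(\Av_x|U_x(\rho_{h,x}G)|^2\Big)^{\frac12}.
$$
For any $P$, the polynomial $\rho_{h,x}(p^{l-h}P)$ is the constant $p^{l-h}P(x)$. So by \eqref{avg} and \eqref{char},
\begin{equation}\label{weyl}
T(G+p^{l-h}P)=\Av_xU_x(\rho_{h,x}G)\,e_{p^h}(\xi P(x)).
\end{equation}
Let $\Gamma\subseteq\Pol^{(j)}$ be a fibre of $\rho_{t,b}$, and choose $G_\Gamma\in\Gamma$. As $h=mt$, the elements of $\Gamma$ have the form $G_\Gamma+p^{l-h}P$, with $P\in\Pol_{p^h}$ and $P(b)=0$. No two such $P$ differ by a nonzero constant. Thus \eqref{weyl} and Lemma \ref{ext} give
\begin{equation}\label{fibre}
\sum_{G\in\Gamma}|T(G)|^v\le C_0W(G_\Gamma)^v.
\end{equation}

By \eqref{avg} and convexity, $|T(G)|^{u-v}\le\Av_b|T_b(\rho_{t,b}G)|^{u-v}$. Multiply by $|T(G)|^v$ and sum over $G\in\Pol^{(j)}$, grouping the terms for each $b$ into fibres of $\rho_{t,b}$. By \eqref{fibre} and H\"older's inequality,
\begin{align*}
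\sum_{G\in\Pol^{(j)}}|T(G)|^u&\le C_0\Av_b\sum_\Gamma|T_b(\rho_{t,b}G_\Gamma)|^{u-v}\,W(G_\Gamma)^v\\
&\le C_0\Big(\Av_b\sum_{G\in\Pol^{(j+t)}}|T_b(G)|^u\Big)^{1-\frac vu}\Big(\sum_{G\in\Pol^{(j)}}W(G)^u\Big)^{\frac vu}.
\end{align*}
Finally, by convexity and the bound for the kernel of $\rho_{h,x}$,
$$
\sum_{G\in\Pol^{(j)}}W(G)^u\le p^{hm^2}\Av_x\sum_{G\in\Pol^{(j+h)}}|U_x(G)|^u.
$$
Averaging over $a$ and applying H\"older's inequality once more, we obtain \eqref{rec}.
\end{proof}

\section{Proof of Proposition \ref{largek}}

Choose $t\ge1$ with $C_0\le2^{\varepsilon t}$ and $u\ge v+1$ with $m^3v/u\le\varepsilon$, and put $h=mt$. These numbers depend only on $m$ and $\varepsilon$, and in Lemma \ref{iter} we have $\Lambda\le p^{2\varepsilon t}$. Let $q=p^k$ and let $\nu$ be admissible on $\Pol_q$. We first show that for all $f:R_q^2\to\mathbb C$,
\begin{equation}\label{Lu}
\sum_F\nu(F)|Af(F)|^u\le B'\Av|f|^u,\qquad B':=(2k+2)^u\,p^{hu+2\varepsilon(k+t)}.
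\end{equation}

Let $f_l(x,y)$ be the average of $f(x,y')$ over $y'\equiv y$ mod $p^l$. Put $g_0=f_0$ and $g_l=f_l-f_{l-1}$ for $1\le l\le k$, so that $f=\sum_lg_l$. The value $Ag_l(F)$ depends only on $F$ mod $p^l$, and is unchanged if $g_l$ is averaged over the residue class of $x$ mod $p^l$. We may therefore regard $g_l$ as a function on $R_{p^l}^2$, with $\Av|g_l|^u\le2^u\Av|f|^u$ and, for $l\ge1$,
\begin{equation}\label{meanzero}
\sum_{z\bmod p}g_l(x,y+p^{l-1}z)=0.
\end{equation}
By admissibility,
\begin{equation}\label{levell}
\sum_F\nu(F)|Ag_l(F)|^u\le p^{-l}\sum_{F\in\Pol_{p^l}}|Ag_l(F)|^u.
\end{equation}

If $l<h$, then by convexity the right side of \eqref{levell} is at most $p^{lm}\Av|g_l|^u\le p^{hu}\Av|g_l|^u$. If $l\ge h$, write $g_l=\sum_{\xi\bmod p^h}g_{l,\xi}$, where
$$
g_{l,\xi}(x,y):=\Av_{z\bmod p^h}g_l(x,y+p^{l-h}z)\,e_{p^h}(-\xi z).
$$
The terms with $p|\xi$ vanish by \eqref{meanzero}. The others satisfy \eqref{char}, and have $\Av|g_{l,\xi}|^u\le\Av|g_l|^u$. By Lemma \ref{iter} and Minkowski's inequality, the right side of \eqref{levell} is then at most $p^{hu+2\varepsilon(l+t)}\Av|g_l|^u$. Summing over $l$, again by Minkowski's inequality, gives \eqref{Lu}.

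Now let $K=4^uB'$, and let $S$ be the set of $(x,y)$ with $\nu\{F:F(x)=y\}>K/q$. For each $x$ there are at most $q|\nu|/K$ such $y$, so $\Av1_S\le|\nu|/K$. Call $(F,x)$ exceptional if $(x,F(x))\in S$. Then \eqref{Kb} is clear. By H\"older's inequality and \eqref{Lu},
$$
\sum_F\nu(F)\,A1_S(F)\le|\nu|^{1-\frac1u}\Big(\frac{B'|\nu|}K\Big)^{\frac1u}=\frac{|\nu|}4,
$$
which is \eqref{Ka}. Hence $K(q)\le4^uB'\le p^{C+3\varepsilon k}$ for some $C=C(m,\varepsilon)$. Replacing $\varepsilon$ by $\varepsilon/3$ completes the proof.

\section{Proof of Proposition \ref{upgrade}}

Let $q=p^k$. The following lemma uses Nadjimzadah's lifting of polynomial curves to lines, in the manner of \cite[Section 3]{lou}.

\begin{lemma}\label{lift}
Let $S\subseteq R_q^2$, $V\subseteq R_q$, $x_0\in R_q$ and $\lambda>0$. Suppose that for each $y_0\in V$ there is an $F\in\Pol_q$ with $F(x_0)=y_0$ such that $(x,F(x))\in S$ for at least $\lambda q$ values of $x\not\equiv x_0$ mod $p$. Then
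$$
|S|\gg k^{-m-1}\lambda^{m+1}q\,|V|.
$$
\end{lemma}

\begin{proof}
Let $S_1$ be the set of $(z,z^my)$ with $z$ a unit and $(x_0+z^{-1},y)\in S$, and let
$$
S_2:=\Big\{(z,y_1,\dots,y_m)\in R_q^{m+1}:\ \Big(z,\sum_{r=1}^my_rz^{r-1}\Big)\in S_1\Big\}.
$$
Then $|S_2|=q^{m-1}|S_1|\le q^{m-1}|S|$.

Given $y_0\in V$ and the corresponding $F$, write
$$
G(X):=X^mF(x_0+X^{-1})=\sum_{r=0}^m\gamma_rX^r.
$$
Here $\gamma_m=y_0$, and $(z,G(z))\in S_1$ for at least $\lambda q$ values of $z$. Choose any $w_1,\dots,w_{m-1}\in R_q$, and put $w_0=0$ and $w_m=y_0$. On the line
$$
y_r=\gamma_{r-1}-w_{r-1}+w_rz\qquad(1\le r\le m),
$$
we have $\sum_ry_rz^{r-1}=G(z)$. This line therefore contains at least $\lambda q$ points of $S_2$, and its direction is $(1,w_1,\dots,w_{m-1},y_0)$.

We obtain $q^{m-1}|V|$ directions in this way, a proportion at least $|V|/(2q)$ of the total. Theorem \ref{dharthm}, with $n=m+1$, gives $q^{m-1}|S|\gg k^{-m-1}(\lambda q)^{m+1}|V|/q$, as required.
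\end{proof}

\begin{proof}[Proof of Proposition \ref{upgrade}]
Let $\nu$ be admissible, $S\subseteq R_q^2$ and $\lambda>0$, and put $E=\{F:A1_S(F)\ge\lambda\}$. We claim that
\begin{equation}\label{weak}
\nu(E)\ll k^{m+1}K(q)\,\lambda^{-m-1}\Av1_S.
\end{equation}
Let $\mathcal X$ be the set of exceptional pairs for the restriction of $\nu$ to $E$. For $F\in E$, let $Y_F=\{x:(x,F(x))\in S\}$, so that $|Y_F|\ge\lambda q$. At most one residue class mod $p$ contains more than half of $Y_F$. So for at least half of all $x_0\in R_q$,
\begin{equation}\label{half}
\#\{x\in Y_F:\ x\not\equiv x_0\bmod p\}\ge\tfrac12\lambda q.
\end{equation}
Averaging over $x_0$ and using \eqref{Ka}, we find an $x_0$ for which the set $E'$ of those $F\in E$ satisfying \eqref{half} and $(F,x_0)\notin\mathcal X$ has $\nu(E')\ge\frac14\nu(E)$. By \eqref{Kb}, the set $V=E'(x_0)$ has at least $q\nu(E)/(4K(q))$ elements. Lemma \ref{lift} now gives \eqref{weak}.

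The nonzero values of $A1_S$ lie in $[1/q,1]$. Summing \eqref{weak} over dyadic values of $\lambda$, and noting that $k\ll\log2q$, we get
\begin{equation}\label{sets}
\sum_F\nu(F)\,A1_S(F)^{m+1}\ll(\log2q)^{m+2}K(q)\Av1_S.
\end{equation}
Finally, let $f\ge0$ with $\max f=1$, so that $\Av f^{m+1}\ge q^{-2}$. With $S_i=\{2^{-i-1}<f\le2^{-i}\}$ we have
$$
f\le q^{-2}+\sum_{0\le i\le2\log_2q}2^{-i}1_{S_i}.
$$
There are $O(\log2q)$ terms. By H\"older's inequality, \eqref{sets} and the bound $|\nu|\le1$,
\begin{align*}
\sum_F\nu(F)\,Af(F)^{m+1}&\ll(\log2q)^{2m+2}K(q)\Big(q^{-2}+\sum_i2^{-i(m+1)}\Av1_{S_i}\Big)\\
&\ll(\log2q)^{2m+2}K(q)\Av f^{m+1}.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{main}}

An admissible measure need not be a product over the prime powers dividing $N$. Lemma \ref{dual} lets us separate them nonetheless.

\begin{lemma}\label{crt}
If $(N_1,N_2)=1$, then $B(N_1N_2)\le\tau(N_2)^mB(N_1)B(N_2)$.
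\end{lemma}

\begin{proof}
By the Chinese remainder theorem, write $F=(F_1,F_2)$ and $f=f(z_1,z_2)$, with $F_i\in\Pol_{N_i}$ and $z_i\in R_{N_i}^2$. Let $A_i$ denote the averaging operator in the variable $z_i$. For each $z_1$, Lemma \ref{dual} and the definition of $B(N_2)$ give numbers $g_{d,G}(z_1)\ge0$, for $d|N_2$ and $G\in\Pol_d$, such that
\begin{gather}
A_2[f(z_1,\cdot)](F_2)^{m+1}\le\sum_{d|N_2}g_{d,\,F_2\bmod d}(z_1)\qquad\text{for all $F_2$,}\label{g1}\\
\sum_{d|N_2}\frac1d\sum_{G\in\Pol_d}g_{d,G}(z_1)\le B(N_2)\Av_{z_2}f(z_1,z_2)^{m+1}.\label{g2}
\end{gather}
Put $f_{d,G}=g_{d,G}^{1/(m+1)}$. By \eqref{g1}, $Af(F)\le\sum_dA_1f_{d,\,F_2\bmod d}(F_1)$, and so
$$
Af(F)^{m+1}\le\tau(N_2)^m\sum_{d|N_2}A_1f_{d,\,F_2\bmod d}(F_1)^{m+1}.
$$
If $\nu$ is admissible on $\Pol_{N_1N_2}$, then for each $d$ and $G$ the measure
$$
F_1\longmapsto d\cdot\nu\{(F_1,F_2):\ F_2\equiv G\bmod d\}
$$
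is admissible on $\Pol_{N_1}$. Therefore
$$
\sum_F\nu(F)\,Af(F)^{m+1}\le\tau(N_2)^mB(N_1)\sum_{d|N_2}\frac1d\sum_{G\in\Pol_d}\Av_{z_1}g_{d,G}(z_1),
$$
and the lemma follows from \eqref{g2}.
\end{proof}

Let $C$ be the constant in Proposition \ref{largek}. If $k\ge C/\varepsilon$, that proposition gives $K(p^k)\le p^{2\varepsilon k}$. If $k<C/\varepsilon$, Proposition \ref{smallk} gives $K(p^k)\ll1$. Thus by Proposition \ref{upgrade} there is a constant $C_1=C_1(m,\varepsilon)$ such that $B(q)\le C_1q^{3\varepsilon}$ for every prime power $q$. Applying Lemma \ref{crt} to one prime power at a time, we conclude that
$$
B(N)\le\tau(N)^m\,C_1^{\omega(N)}N^{3\varepsilon}\ll N^{4\varepsilon},
$$
where $\omega(N)$ is the number of distinct prime factors of $N$. This proves the theorem.

\section{Proofs of Corollaries \ref{union}, \ref{proj} and \ref{dilates}}

Let $E\subseteq\Pol_N$ be nonempty, and let $w$ be the maximum of $\nu(E)$ over admissible $\nu$. Plainly $1/N\le w\le\mathcal C(E)$. In the other direction, with $L=(m+1)\log N$,
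\begin{equation}\label{round}
\mathcal C(E)\le(L+1)\,w.
\end{equation}
To see this, take optimal functions $g_d$ in Lemma \ref{dual} with $\phi=1_E$. Select each class $G$ mod $d$ independently, with probability $\min\{1,Lg_d(G)\}$. Any given $F\in E$ is left uncovered with probability at most $e^{-L}=|\Pol_N|^{-1}$, in which case we add its class mod $N$. The expected value of $\sum_i1/d_i$ for the resulting covering is at most $Lw+1/N$, and \eqref{round} follows.

\begin{proof}[Proof of Corollary \ref{union}]
Apply Theorem \ref{main} with $f=1_S$ and a measure attaining $w$. Since $Af\ge\lambda$ on $E$, we get $\lambda^{m+1}w\ll N^{\varepsilon-2}|S|$. Now use \eqref{round}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{proj}]
Let $Y$ be the set of $x$ in question, and put $S=\{(x,y):x\in Y,\ y\in E(x)\}$. Then $S$ contains $|Y|$ points of the graph of each $F\in E$. By Corollary \ref{union},
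$$
\Big(\frac{|Y|}N\Big)^{m+1}N^{2-\varepsilon}\,\mathcal C(E)\ll|S|\le|Y|\,\eta N\,\mathcal C(E),
$$
and so $(|Y|/N)^m\ll\eta N^\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dilates}]
Let $E$ be the set of polynomials with all $m+1$ coefficients in $\mathcal A$, so that $E(x)=\mathcal A+x\mathcal A+\dots+x^m\mathcal A$. The proportion of $E$ lying in any class mod $d$ is at most
$$
H^{m+1}d^{-\beta}\le H^{m+1}N^{1-\beta}/d.
$$
Hence $\mathcal C(E)\ge H^{-m-1}N^{\beta-1}$, and the result follows from Corollary \ref{proj}.
\end{proof}

\end{document}
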